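# The remarkable functor is hypercohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baine, Fell, Romanov, Sherman and Williamson proved that restriction to a regular subgroup $\alpha_p$, followed by semisimplification, sends the extended principal block of a simple algebraic group to super vector spaces. We determine this functor. It is hypercohomology under the Finkelberg–Mirković equivalence, compatibly with the grading and with the action of the regular centralizer. This proves their conjecture. Their theorem fails for regular unipotent elements. We show that, in an explicit range, the Jordan form of such an element is given instead by the Lefschetz operator on hypercohomology.

## 1. Introduction

### 1.1. Notation

Let $G$ be a simply connected almost simple group over an algebraically closed field $k$ of characteristic $p>h$, where $h$ is the Coxeter number. A dot denotes Frobenius twist. We regard $\dot G$-modules as $G$-modules through the Frobenius map.

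Let $\mathcal A_0\subset\mathcal A$ be the principal and extended principal blocks of $\operatorname{Rep}G$. Their simple objects are the $L(x\cdot0)$, with $x$ in the sets ${}^fW\subset{}^fW^{\rm ext}$ of minimal coset representatives. We write $\Delta,\nabla,T$ for standard, costandard and tilting modules. For a weight $\nu$ in the open fundamental alcove $A_0$, let $\theta^\nu$ be the translation equivalence from $\mathcal A_0$ to the block of $\nu$. Put
$$Z=Z(G),\qquad \bar G=\dot G/\dot Z,\qquad \mathcal R=\operatorname{Rep}\bar G\subset\mathcal A_0 .$$

Let $\mathbb G_a\subset G$ be a root subgroup of a principal $SL_2$. Let $e$ be its tangent vector, $u$ its point $1$, and $H\cong\alpha_p$ its Frobenius kernel. Thus $e$ is regular nilpotent and $u$ is regular unipotent. Let $\gamma$ be the cocharacter of the principal $SL_2$ for which $e$ has weight $2$. We grade $G$-modules by $\gamma$ and $\dot G$-modules by $\dot\gamma$. Frobenius pullback multiplies weights by $p$.

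The centralizer of $e$ is $C=Z\times C^\circ$, with $C^\circ$ smooth, commutative and unipotent. The weights of $\mathfrak c=\operatorname{Lie}C^\circ$ are $2m_i$, where $1=m_1<m_2\le\dots\le m_r=h-1$ are the exponents [Sp]. Hence the graded algebra
$$\mathsf D=\operatorname{Dist}(\dot C^\circ)$$
has Poincaré series $\prod_i(1-q^{2m_i})^{-1}$.

The functor $\Phi_H:\operatorname{Rep}G\to\operatorname{Ver}_p$ of [BFRSW] is restriction to $H$ followed by semisimplification. On $\mathcal A$ it takes values in super vector spaces. Forgetting the parity gives a functor $\Phi$ from $\mathcal A$ to graded $\dot C$-modules, which we recall in §2.

### 1.2. The geometric side

Let $\mathrm{Gr}$ be the affine Grassmannian of the complex group dual to $\dot G$, and let $\mathrm{Gr}^0$ be its neutral component. Let $Y_x$ be the Iwahori orbit of $x^{-1}$, an affine space of dimension $\ell(x)$. Let $\mathcal P$ be the category of perverse $k$-sheaves constructible along these orbits. The Satake category $\mathrm{Sat}\subset\mathcal P$ acts on $\mathcal P$ on the right by convolution $\star$. A subscript $0$ indicates support on $\mathrm{Gr}^0$, and $H^*$ denotes hypercohomology.

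A *Finkelberg–Mirković (FM) equivalence* is a $k$-linear equivalence $Q:\mathcal A\to\mathcal P$ with the following properties.

* **(FM1)** $Q$ sends $\Delta(x\cdot0)$ and $\nabla(x\cdot0)$ to the standard and costandard perverse sheaves of $Y_x$.
* **(FM2)** $Q$ restricts to an equivalence $\operatorname{Rep}\dot G\to\mathrm{Sat}$, and there are isomorphisms $\beta_{M,V}:QM\star QV\to Q(M\otimes V)$, natural in $M\in\mathcal A$ and $V\in\operatorname{Rep}\dot G$.

We impose no associativity or symmetry condition on $\beta$. Bezrukavnikov and Riche proved that an FM equivalence exists for all $p>h$, except possibly for $E_7$ with $p=19$ and $E_8$ with $p=31$ [BR]. See [Za, §1.2] for a statement in these conventions. They use étale sheaves. Following [BFRSW], we use the complex version; our arguments are the same in both settings.

Let $\mathcal S:\operatorname{Rep}\dot G\to\mathrm{Sat}$ be the geometric Satake equivalence [MV], so that $H^*(\mathcal SV)=V$. We identify $\dot G$ with the Tannakian group so that $\mathcal S$ and $Q$ agree on simple objects. This absorbs the diagram automorphism $-w_0$ caused by the inverse in the definition of $Y_x$, and it fixes the identification up to conjugation. After conjugating, we may assume that the cohomological grading is the $\dot\gamma$-grading and that Ginzburg's regular nilpotent element [Gi] is $\dot e$.

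Yun and Zhu proved that $\operatorname{Spec}H_*(\mathrm{Gr})\cong\dot C$ [YZ, Theorem 1.1, Proposition 3.3]. In particular, there is a graded algebra isomorphism $\sigma:\mathsf D\to H^*(\mathrm{Gr}^0)$ such that
$$\xi v=\sigma(\xi)\cup v\qquad(\xi\in\mathsf D,\ v\in V=H^*(\mathcal SV),\ V\in\mathcal R).\tag{1}$$
Their theorem makes $H^*(\mathcal F)$ a graded $\dot C$-module for every $\mathcal F\in\mathcal P$. The algebra $\mathsf D$ acts through $\sigma$, each component being identified with $\mathrm{Gr}^0$ by a left translation. The group $\dot Z$ acts by the character that $\mathcal S$ attaches to the component.

### 1.3. Previous results

The main theorems of [BFRSW] are the following.

* **Theorem A.** $\Phi_H(\Delta(\lambda))$ is unchanged by adding $p$ times a dominant weight to $\lambda$, and changes parity under affine reflections.
* **Theorem B.** On any $M\in\mathcal A$, the Jordan blocks of $e$ have size $1$, $p-1$ or $p$.

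They observe that Theorem B is false for $u$ (Remark 1.3). They conjecture that $\Phi\cong H^*\circ Q$, compatibly with the grading and the centralizer (Conjecture 1.4 and §5.3). They check this on standard, costandard and tilting objects. Their final remark notes that minimal tilting complexes give the comparison of graded vector spaces for simple modules, and should give it in general if the centralizer is ignored. I know of no further progress on the conjecture.

### 1.4. New results

Throughout, $Q$ is any FM equivalence.

**Theorem 1.** *There is an isomorphism $\Phi\cong H^*\circ Q$ of functors from $\mathcal A$ to graded $\dot C$-modules. On the principal block, moreover:*

1. *the isomorphism extends to $D^b(\mathcal A_0)$;*
2. *for $V\in\mathcal R$, it carries $\Phi(X)\otimes\Phi(V)=\Phi(X\otimes V)$ to the Künneth isomorphism $H^*(QX)\otimes H^*(QV)\cong H^*(QX\star QV)$;*
3. *$\mathsf D$ is the algebra of all graded endomorphisms of $\Phi$ on $D^b(\mathcal A_0)$ that commute with the shift.*

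Thus the conjecture holds whenever the equivalence appearing in it exists.

The next theorem sharpens Theorem B and supplies its analogue for $u$. Write $J_d$ for a Jordan block of size $d$, and $\sim$ for isomorphism up to blocks of size $p$. Let $c$ be the first Chern class of the ample generator of $\operatorname{Pic}(\mathrm{Gr}^0)$. It spans $H^2(\mathrm{Gr}^0)$.

**Theorem 2.** *Let $M\in\mathcal A_0$, let $\nu\in A_0$, and put $N=\theta^\nu M$. Let $E^+$ and $E^-$ be the even and odd degree parts of $H^*(QM)$.*

*(a) We have*
$$N|_e\sim L(\nu)|_e\otimes\big(J_1^{\oplus\dim E^+}\oplus J_{p-1}^{\oplus\dim E^-}\big).$$

*(b) Suppose that $H^*(QM)$ lies in degrees $[a,a+2p-2]$ for some $a$. Let $u$ act on $E^\pm$ by $1+c$. Then*
$$N|_u\sim L(\nu)|_u\otimes\big(E^+\oplus (J_{p-1}\otimes E^-)\big).$$

On singular blocks, all Jordan blocks of $e$ and $u$ have size $p$ [BFRSW, Theorem 3.1]. So (a) accounts for every $G$-module.

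The hypothesis of (b) holds when the support of $QM$ has dimension less than $p$. A restricted weight $x\cdot\nu$ satisfies
$$\ell(x)\le n_G:=\sum_{\alpha>0}(\operatorname{ht}\alpha^\vee-1).$$
Frobenius twists do not change the Jordan form of $u$. Hence, for $p>n_G$, part (b) and Steinberg's tensor product theorem reduce the blocks of size less than $p$ on every simple module to intersection cohomology and the modules $L(\nu)$.

For large $p$ the answer is combinatorial. Define integers $b_i$, with $b_{-1}=0$, using Kazhdan–Lusztig polynomials:
$$\sum_i b_iq^i=\sum_{z\in{}^fW,\ z\le x}q^{\ell(z)}P_{w_0z,w_0x}(q).$$

**Corollary 3.** *Fix the root system and $x\in{}^fW$ of length $\ell$. For all sufficiently large $p$,*
$$L(x\cdot0)|_u\sim\bigoplus_{0\le i\le\ell/2}J_{d_i}^{\oplus(b_i-b_{i-1})},\qquad 
d_i=\begin{cases}\ell+1-2i&\ell\text{ even},\\ p-(\ell+1-2i)&\ell\text{ odd}.\end{cases}$$

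Finally, we obtain a structure theorem of Soergel type. Call $X\in D^b(\mathcal A_0)$ *even* if, for all $z\in{}^fW$, the spaces $\operatorname{Hom}(\Delta(z\cdot0),X[n])$ and $\operatorname{Hom}(X,\nabla(z\cdot0)[n])$ vanish unless $n\equiv\ell(z)\pmod 2$. Call $X$ *parity* if it is a direct sum of shifts of even objects.

**Corollary 4.** *For parity objects $X,X'$, the functor $\Phi$ identifies $\operatorname{Hom}(X,X'[n])$ with the space of $\dot C$-linear maps $\Phi X\to\Phi X'$ of degree $n$.*

The main difficulty in Theorem 1 is equivariance. We compare the algebraic and geometric Künneth isomorphisms. Their discrepancy is unitriangular because it extends to the derived category, and it is symmetric because $\mathcal R$ has only one braiding. These two properties force it to be trivial.

## 2. A complex computing $\Phi$

A *string* is a graded Jordan block of $e$. Its *centre* is the average of its weights. A module is *$e$-free* if all its strings have length $p$.

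We use three facts from [BFRSW], namely Proposition 4.11, Lemma 4.12 and Corollary 3.2. Our weights are the negatives of theirs.

* **(F1)** In $M\in\mathcal A$, every string of length less than $p$ has length $1$ or $p-1$, and its centre lies in $p\mathbb Z$.
* **(F2)** For $x\in{}^fW^{\rm ext}$, the module $\nabla(x\cdot0)$ has exactly one such string, with centre $-p\ell(x)$.
* **(F3)** $T(\lambda)$ is $e$-free if $\lambda\notin A_0$.

For $M\in\mathcal A$, the space $\Phi(M)$ is the sum of the multiplicity spaces
$$\frac{\ker e}{\ker e\cap\operatorname{im}e}\ \oplus\ \frac{\ker e\cap\operatorname{im}e^{p-2}}{\operatorname{im}e^{p-1}}.\tag{2}$$
A string with centre $pn$ contributes in degree $n$. The action of $C$ on (2) factors through $\dot C$.

For $r\in\mathbb Z$, define a complex of weight spaces by
$$\mathsf K_r^n(M)=M_{pn+r}\oplus M_{pn+r-p+2},\qquad d(v,w)=(e^{p-1}w,ev).$$
It is exact as a functor of $M$, and
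$$H^n\mathsf K_r(M)=\Big(\frac{\ker e}{\operatorname{im}e^{p-1}}\Big)_{pn+r}\oplus\Big(\frac{\ker e^{p-1}}{\operatorname{im}e}\Big)_{pn+r-p+2}.$$
Inspecting the strings allowed by (F1) gives two conclusions for $M\in\mathcal A$.

* $\mathsf K_r(M)$ is acyclic unless $r\equiv0$ or $-2\pmod p$.
* $H^*\mathsf K_0(M)=\Phi(M)$. The identification with (2) is the projection on the first summand and $e^{p-2}$ on the second.

For a bounded complex $X$, define $\Phi(X)$ as the cohomology of the total complex $\mathsf K_0(X)$, with differential $d_X+(-1)^id$ on $\mathsf K_0(X^i)$. Then $\Phi^0$ is a cohomological functor on $D^b(\mathcal A)$, and $\Phi^n(X)=\Phi^0(X[n])$.

**Lemma 5.** *The action of $\mathsf D$ on $\Phi$ extends to $D^b(\mathcal A)$ and commutes with the shift. For $V\in\operatorname{Rep}\dot G$, we have $\Phi(X\otimes V)=\Phi(X)\otimes V$ as graded spaces, compatibly with the shift. The action of $\mathsf D$ on $\Phi(V)=V$ is the usual one.*

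*Proof.* An element of $\operatorname{Dist}(C^\circ)$ of weight $j$ commutes with $e$, so it gives chain maps $\mathsf K_r\to\mathsf K_{r+j}$. Elements of weight $pm$ therefore act on $\Phi$ in degree $m$.

The Frobenius map $\operatorname{Dist}(C^\circ)\to\mathsf D$ is surjective with kernel $\operatorname{Dist}(C^\circ)\mathfrak c$. An element of weight $pm$ in this kernel acts on $\mathsf K_0(X)$ by a sum of maps factoring through the complexes $\mathsf K_{2m_i}(X)$. Since $1\le m_i\le p-2$, we have $2m_i\not\equiv0,-2\pmod p$. These complexes are acyclic, so the action factors through $\mathsf D$.

The remaining assertions hold because $e$ kills $V$ and the $\gamma$-weights of $V$ are $p$ times its $\dot\gamma$-weights. ∎

The next lemma is a case of Gruber's translation principle [Gr].

**Lemma 6.** *For $\nu\in A_0$ and $M\in\mathcal A_0$, there is a natural decomposition $L(\nu)\otimes M=\theta^\nu M\oplus M'$ with $M'$ $e$-free.*

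*Proof.* Let $M'$ be the sum of the components outside the block of $\nu$. The functor $M\mapsto M'$ is exact and kills $k$. By (F3), it sends every other indecomposable tilting module in $\mathcal A_0$ to an $e$-free module. Every $M$ is quasi-isomorphic to a bounded complex of tilting modules, and $e$-freeness has the two-out-of-three property in short exact sequences. ∎

## 3. Three lemmas

The first lemma is the description of pure functors in [Bon].

**Lemma 7.** *Let $\mathcal T$ be an additive category. Let $F$ be a cohomological functor on $K^b(\mathcal T)$ such that $F(T[n])=0$ for $T\in\mathcal T$ and $n\ne0$. Then $F(X)$ is naturally the middle cohomology of $F(X^{-1})\to F(X^0)\to F(X^1)$.*

*Proof.* The functor $F$ kills every complex with no term in degree $0$. The stupid truncations therefore give exact sequences
$$0\to F(X^{\ge0})\to F(X^0)\to F(X^{\ge1}[1]),$$
$$F(X^{\le-1}[-1])\to F(X^{\ge0})\to F(X)\to0.$$
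For the same reason, $F(X^{\ge1}[1])\to F(X^1)$ is injective and $F(X^{-1})\to F(X^{\le-1}[-1])$ is surjective. The resulting maps between the $F(X^i)$ are induced, up to sign, by the differential. All these maps are natural for chain maps. ∎

**Lemma 8.** *The usual flip is the only braiding on $\mathcal R$.*

*Proof.* Write a braiding as $\mathrm{flip}\circ R$, where $R_{U,V}\in\operatorname{Aut}_{\bar G}(U\otimes V)$. The hexagon axioms read
$$R_{U\otimes V,W}=R_{13}R_{23},\qquad R_{U,V\otimes W}=R_{13}R_{12}.$$
Naturality with respect to the usual flip $U\otimes V\to V\otimes U$ gives $R_{13}R_{23}=R_{23}R_{13}$.

Take $W=\operatorname{Lie}\bar G$. This module is faithful, and it is simple and self-dual because $p>h$. Let $B\subset\operatorname{End}_k(W)$ be the algebra generated by all $(\lambda\otimes1)(R_{U,W})$, with $U\in\mathcal R$ and $\lambda\in\operatorname{End}_k(U)^*$. Then $B$ is commutative and stable under conjugation by $\bar G$.

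The subspace $\operatorname{rad}(B)W$ is a proper submodule, so $\operatorname{rad}(B)=0$. The connected group $\bar G$ fixes each of the finitely many idempotents of $B$. Simplicity of $W$ now gives $B=k$.

Thus $R_{U,W}=z_U\otimes1$. By the first hexagon, $z$ is a tensor automorphism of the identity functor, that is, a central element of $\bar G(k)$. Hence $z=1$. By the second hexagon, $R_{U,W^{\otimes n}}=1$. Every object of $\mathcal R$ is a subquotient of a sum of tensor powers of $W$, so $R=1$ by naturality. ∎

The third lemma is the fusion construction with one point held fixed, as in [Ga].

**Lemma 9.** *For a bounded constructible complex $\mathcal F$ on $\mathrm{Gr}$ and $A\in\mathrm{Sat}_0$, there is a natural graded isomorphism*
$$\kappa_{\mathcal F,A}:H^*(\mathcal F)\otimes H^*(A)\to H^*(\mathcal F\star A)$$
*that commutes with shifts of $\mathcal F$. For $\mathcal F\in\mathrm{Sat}_0$, it is the symmetric monoidal structure of the Satake fibre functor.*

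*Proof.* Let $\widetilde{\mathrm{Gr}}$ classify the following data: a point $s\in\mathbb A^1$, two bundles $\mathcal E_1,\mathcal E_2$ on $\mathbb A^1$ for the dual group, a trivialization of $\mathcal E_1$ away from $0$, and an isomorphism $\mathcal E_1\cong\mathcal E_2$ away from $s$.

Forgetting $\mathcal E_2$ gives a map $q:\widetilde{\mathrm{Gr}}\to\mathrm{Gr}\times\mathbb A^1$. This is the bundle with fibre $\mathrm{Gr}$ associated with the torsor of trivializations of $\mathcal E_1$ on the formal disc at $s$. The equivariant sheaf $A$ therefore defines a complex $\tilde A$ on $\widetilde{\mathrm{Gr}}$ that restricts to $A$ on the fibres. The structure group is connected, so $q_*\tilde A$ has constant cohomology sheaves.

Let $\mathcal K$ be the direct image on $\mathbb A^1$ of $q^*(\mathcal F\boxtimes k)\otimes\tilde A$. By the projection formula, $\mathcal K$ is an iterated extension of constant complexes. Its cohomology sheaves are therefore constant.

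By proper base change, the stalk at $0$ has cohomology $H^*(\mathcal F\star A)$. For $s\ne0$ the torsor is trivialized, and the stalk has cohomology $H^*(\mathcal F)\otimes H^*(A)$. Comparing the stalks defines $\kappa$. The construction is compatible with shifts of $\mathcal F$. No signs arise, since $H^*(A)$ lies in even degrees.

For $\mathcal F\in\mathrm{Sat}_0$, this is the restriction to $\{0\}\times\mathbb A^1$ of the family over $\mathbb A^2$ that defines the tensor structure in [MV, §6] and [YZ, §2.3]. ∎

## 4. Proof of Theorem 1

In Steps 1–5 we work on the principal block. We use only that $Q:\mathcal A_0\to\mathcal P_0$ satisfies (FM1), satisfies (FM2) for $\mathcal R$ and $\mathrm{Sat}_0$, and agrees with $\mathcal S$ on the simple objects of $\mathcal R$.

Identify $Qk$ with the unit object of $\mathrm{Sat}$. After replacing $\beta_{M,V}$ by $\beta_{M,V}\circ(1\star\beta_{k,V}^{-1})$, we may assume that $\beta_{k,V}=1$.

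Let $\mathcal T\subset\mathcal A_0$ be the category of tilting modules. There are equivalences
$$K^b(\mathcal T)\simeq D^b(\mathcal A_0)\simeq D^b(\mathcal P_0)\simeq D^b_{(\mathrm{Iw})}(\mathrm{Gr}^0).$$
The last is the realization functor, which is an equivalence because the strata are affine spaces [BGS, Corollary 3.3.2].

For fixed $V$, the functor $(-)\star QV$ is t-exact by (FM2). It lifts to filtered derived categories, being composed of a pullback, a tensor product and a proper pushforward. It therefore commutes with realization [Be, Lemma A.7.1]. So $\beta_{-,V}$ extends to an isomorphism of triangulated functors on $D^b(\mathcal A_0)$.

Write $\mathbb H=H^*\circ Q$.

### Step 1. An isomorphism of graded vector spaces

By (FM1), $\mathbb H(\nabla(x\cdot0))$ and $\mathbb H(\Delta(x\cdot0))$ are one-dimensional, in degrees $-\ell(x)$ and $\ell(x)$ respectively. A tilting module $T$ has both kinds of filtration, so $\mathbb H(T)$ lies in degree $0$.

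By (F2), $\mathbb H$ and $\Phi$ have the same Euler characteristic on costandard modules, and hence on all modules. By (F3), both functors therefore kill every indecomposable tilting module other than $k$. Both send $k$ to $k$.

For either functor $F$ and any $T\in\mathcal T$, the evaluation map $\operatorname{Hom}(k,T)\to F(T)$ is thus surjective. Its kernel consists of the maps that are not split injections. This identifies the restrictions of the two functors to $\mathcal T$.

Lemma 7 now gives $\Phi^0\cong\mathbb H^0$ on $D^b(\mathcal A_0)$. Applying shifts, we obtain a graded isomorphism
$$\eta:\Phi\to\mathbb H$$
that commutes with the shift and satisfies $\eta_k=1$.

### Step 2. The endomorphism algebra

Let $\operatorname{End}^m(\mathbb H)$ be the space of natural endomorphisms of degree $m$ commuting with the shift. It equals $\operatorname{Nat}(\mathbb H^0,\mathbb H^m)$.

On complexes supported on a closed finite union $Y$ of cells, $H^0$ is represented by the constant sheaf $k_Y$. Yoneda's lemma gives
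$$\operatorname{End}^m(\mathbb H)=\varprojlim_Y H^m(Y)=H^m(\mathrm{Gr}^0),$$
acting by cup product. By Lemma 5, there is therefore a graded algebra map $\psi:\mathsf D\to H^*(\mathrm{Gr}^0)$ such that
$$\eta(\xi v)=\psi(\xi)\cup\eta(v).\tag{3}$$

The map $\psi$ is injective, because $\mathsf D\subset\operatorname{Dist}(\bar G)$ acts faithfully on the family of all $V\in\mathcal R$. Its source and target have the same finite dimension in each degree, since $\sigma$ is an isomorphism. Hence $\psi$ is an isomorphism. This proves assertion (3) of the theorem.

We will use the following consequence.

**(∗)** *Let $E\in\mathcal R$. Every degree-zero natural endomorphism of $X\mapsto\Phi(X)\otimes E$ that commutes with the shift is given by a unique element of*
$$\bigoplus_{m\ge0}\mathsf D^m\otimes\operatorname{End}_k^{-m}(E).$$

It remains to compare $\psi$ with $\sigma$.

### Step 3. $Q$ is symmetric monoidal on $\mathcal R$

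**Claim.** *Let $E\in\mathcal R$, and let $f_M\in\operatorname{End}_G(M\otimes E)$ be natural in $M\in\mathcal A_0$. Then $f_U=1_U\otimes f_k$ for all $U\in\mathcal R$.*

Apply $f$ termwise to complexes. By (∗), $\Phi(f)$ is given by an element $F\in\mathsf D\otimes\operatorname{End}_k(E)$. For $U\in\mathcal R$, this element acts on $U\otimes E$ as $f_U$, so it commutes with $\bar G$. By faithfulness, $F$ is a $\bar G$-invariant element of $\operatorname{Dist}(\bar G)\otimes\operatorname{End}_k(E)$.

Thus $F$ defines an equivariant map $\operatorname{End}_k(E)^*\to\operatorname{Dist}(\bar G)$. Its image is a finite-dimensional $\bar G$-module contained in $\mathsf D$, so all its $\dot\gamma$-weights are nonnegative. Their sum is zero, because $\bar G$ has no nontrivial characters. The image therefore lies in $\mathsf D^0=k$. This proves the claim.

For $V,W\in\mathcal R$, define an automorphism $\alpha_M$ of $M\otimes V\otimes W$, natural in $M\in\mathcal A_0$, by
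$$\beta_{M\otimes V,W}\circ(\beta_{M,V}\star1)=Q(\alpha_M)\circ\beta_{M,V\otimes W}\circ(1\star\beta_{V,W}).$$
Here the associativity isomorphisms are suppressed. Our normalization gives $\alpha_k=1$, so the claim gives $\alpha_U=1$ for all $U\in\mathcal R$.

Hence $(Q,\beta):\mathcal R\to\mathrm{Sat}_0$ is a monoidal equivalence. By Lemma 8, it is symmetric.

### Step 4. The Künneth isomorphisms agree

For $X\in D^b(\mathcal A_0)$ and $W\in\mathcal R$, let $\tau_{X,W}$ be the composite
$$\Phi(X)\otimes W\xrightarrow{\eta\otimes\eta}\mathbb H(X)\otimes\mathbb H(W)\xrightarrow{\kappa}H^*(QX\star QW)\xrightarrow{\beta}\mathbb H(X\otimes W)\xrightarrow{\eta^{-1}}\Phi(X)\otimes W.$$
By (∗), it is given by an element
$$\sum_{m\ge0}\tau_W^m,\qquad \tau_W^m\in\mathsf D^m\otimes\operatorname{End}_k^{-m}(W).$$
Taking $X=k$ gives $\tau_W^0=1$. Consequently, for $V\in\mathcal R$, the operator $\tau_{V,W}-1$ strictly raises the degree in $V$ and strictly lowers the degree in $W$.

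When $X=V$, all four arrows are compatible with interchanging $V$ and $W$. This is clear for the first. For the second it is Lemma 9, and for the third it is Step 3. For the fourth it is naturality of $\eta$ with respect to the flip. Hence
$$\tau_{V,W}=\mathrm{flip}\circ\tau_{W,V}\circ\mathrm{flip}.$$
So $\tau_{V,W}-1$ also strictly lowers the degree in $V$. It must therefore be zero.

This holds for every $V$, so faithfulness gives $\tau_W^m=0$ for $m>0$. Thus $\tau_{X,W}=1$ for every $X$. In particular, $\eta$ is monoidal on $\mathcal R$.

### Step 5. Comparison of $\psi$ and $\sigma$

By Steps 3 and 4, the pair $(Q,\eta)$ identifies $\bar G$ with the Tannakian group of $(\mathrm{Sat}_0,H^*)$. So does $\mathcal S$. The two identifications differ by an automorphism of $\bar G$ that fixes the isomorphism class of every simple module. Such an automorphism is inner.

There are therefore an element $g\in\bar G(k)$ and an isomorphism $\zeta:Q|_{\mathcal R}\to\mathcal S|_{\mathcal R}$ such that
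$$V\xrightarrow{\eta}H^*(QV)\xrightarrow{H^*(\zeta)}H^*(\mathcal SV)=V$$
is the action of $g$, for every $V\in\mathcal R$.

Both arrows preserve degrees. Hence $g$ lies in the centralizer of $\dot\gamma$, which is a maximal torus. The second arrow commutes with cup products, so (1) and (3) give
$$\operatorname{Ad}(g)\xi=\sigma^{-1}\psi(\xi)\qquad(\xi\in\mathsf D).$$
In particular, $\operatorname{Ad}(g)$ preserves the line $\mathsf D^2=k\dot e$. Since $\dot e$ is a sum of nonzero simple root vectors, all simple roots take the same value on $g$. As $\bar G$ is adjoint, $g=\dot\gamma(t)$ for some $t\in k^\times$. Thus
$$\psi(\xi)=t^m\sigma(\xi)\qquad(\xi\in\mathsf D^m).$$

Define $\eta'=t^{-n}\eta$ in degree $n$. By (3),
$$\eta'(\xi v)=\sigma(\xi)\cup\eta'(v).$$
This rescaling preserves the compatibility proved in Step 4. The theorem follows on the principal block, including assertions (1) and (2).

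### Step 6. The other blocks of $\mathcal A$

Let $\omega\in W^{\rm ext}$ have length zero, and put $\nu=\omega\cdot0$. A lift of $\omega$ to the loop group normalizes the Iwahori subgroup. Left translation by this lift maps $Y_{x\omega}$ to $Y_x$. The induced functor $\omega_*$ commutes with right convolution.

Set $Q'=\omega_*Q\theta^\nu:\mathcal A_0\to\mathcal P_0$. This equivalence satisfies (FM1). Tensoring with $V\in\mathcal R$ preserves linkage classes, so it commutes with $\theta^\nu$. Hence, bifunctorially,
$$Q'(M\otimes V)\cong Q'M\star QV.$$
Taking $M=k$ gives $Q'|_{\mathcal R}\cong Q|_{\mathcal R}$. Steps 1–5 therefore apply to $Q'$.

By (F2), $\Phi(L(\nu))$ is one-dimensional in degree $0$. The unipotent group $\dot C^\circ$ acts trivially on it. Lemma 6 and the monoidality of $\Phi_H$ give the first of the following natural isomorphisms of graded $\dot C^\circ$-modules:
$$\Phi(\theta^\nu M)\cong\Phi(M)\cong H^*(Q'M)\cong H^*(Q\theta^\nu M).$$

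Finally, on the block of $\nu$, the group $\dot Z$ acts on each of $\Phi$ and $H^*Q$ by a single character. The block contains a simple $\dot G$-module $L$, and $QL\cong\mathcal SL$. Both characters therefore equal the central character of $L$. This completes the proof. ∎

## 5. Proof of Theorem 2

All $\gamma$-weights of $M\in\mathcal A_0$ are even. By (F1), a string contributing to $\Phi^n(M)$ therefore has length
$$i(n)=\begin{cases}1&n\text{ even},\\p-1&n\text{ odd}.\end{cases}$$
Part (a) follows from Theorem 1 and Lemma 6.

For (b), we work with finite-dimensional graded $\mathbb G_a$-modules. These are the finite-dimensional graded modules over
$$\operatorname{Dist}(\mathbb G_a)=k[e_0,e_1,\dots]/(e_0^p,e_1^p,\dots),$$
where the divided power $e_j=e^{(p^j)}$ has weight $2p^j$. Write $e=e_0$ and $y=e_1$.

The functor $\Phi=H^*\mathsf K_0$ is defined on all such modules, and $y$ acts on it in degree $2$. The Frobenius map sends $y$ to $\dot e$. By Theorem 1, $y$ acts on $\Phi(M)\cong H^*(QM)$ as a nonzero multiple of $c$.

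### Removing free strings

Suppose that a string of length $p$ reaches the highest weight of a graded $\mathbb G_a$-module. Every $e_j$ with $j\ge1$ kills this string, for weight reasons. The string is therefore a submodule, and $u$ acts on it as $J_p$. Dually, a string of length $p$ reaching the lowest weight gives a quotient module of the same kind.

Remove such a submodule or quotient. The corresponding exact sequence splits over $k[e]/(e^p)$ and over $k\langle u\rangle$. So the operation preserves the strings of length less than $p$ and the $\sim$-class of the action of $u$. It also preserves the graded $k[y]$-module $\Phi$, because $\mathsf K_0$ is exact.

Repeating this, we reach either zero or a module whose highest and lowest weights belong to strings of length less than $p$. In particular:

**(†)** *An $e$-free graded $\mathbb G_a$-module is free over $k\langle u\rangle$.*

By (†) and Lemma 6, it suffices to prove (b) for $\nu=0$.

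Replace $M$ by the result of the removal procedure, which we may assume is nonzero. Its weights lie in the interval
$$[\,pa-p+2,\ \ p(a+2p-2)+p-2\,],$$
which has length $2p^2-4$. Thus $e_j$ acts by zero for $j\ge2$, and $M$ is a graded module over
$$\Lambda=k[e,y]/(e^p,y^p).$$

### Lifting the Jordan blocks of $y$

Decompose $\Phi(M)$ into graded Jordan blocks of $y$. Consider a block of size $d\le p$ generated in degree $n$, and put $i=i(n)$. We have
$$\Phi^n(M)=(\ker e^i/\operatorname{im}e^{p-i})_{pn-i+1}.$$
Represent the generator by a homogeneous vector $v$. There is a homogeneous $w$ such that
$$e^iv=0,\qquad y^dv=e^{p-i}w.\tag{4}$$
We claim that also
$$y^{p-d}w=0.\tag{5}$$

This vector has weight $p(n+2p-2)+i+1$. A string contributing in degree $n'$ has highest weight $pn'+i(n')-1$, which increases with $n'$. Every such degree satisfies $n'\le a+2p-2\le n+2p-2$. Hence all weights of $M$ are at most $p(n+2p-2)+i-1$. This proves (5).

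Let $I=(e^{p-i},y^d)\subset\Lambda$. Its generators $v=e^{p-i}$ and $w=y^d$ satisfy (4) and (5), and these relations present $I$. Indeed, in the module they present, $\Lambda w$ has dimension at most $p(p-d)$, and the quotient by $\Lambda w$ has dimension at most $id$. On the other hand, $\dim I=p(p-d)+id$.

After shifting the grading of $I$, we obtain a graded $\Lambda$-linear map $I\to M$. There is an exact sequence
$$0\to(y^d)\to I\to\Lambda/(e^i,y^d)\to0,\tag{6}$$
whose first term is $e$-free. So $\Phi(I)$ maps isomorphically onto the chosen Jordan block.

### Conclusion

Take the sum of these maps over all the Jordan blocks. Add a graded free $\Lambda$-module $F$ to obtain a surjection
$$f:F\oplus\bigoplus_sI_s\to M.$$
On both sides, every string of length less than $p$ has the form described in (F1). Since $\Phi(f)$ is an isomorphism, $f$ induces an isomorphism on the multiplicity space of every nonprojective indecomposable $k[e]/(e^p)$-module.

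By Krull–Schmidt, $f$ is an isomorphism in the stable category of $k[e]/(e^p)$. Its kernel is therefore $e$-free. Applying (†) to $\ker f$, to $F$, and to the first terms of (6), we obtain
$$M|_u\sim\bigoplus_s\big(\Lambda/(e^{i_s},y^{d_s})\big)\big|_u .$$

On a $\Lambda$-module, $u$ acts by
$$\Big(\sum_{j<p}e^j/j!\Big)\Big(\sum_{j<p}y^j/j!\Big).$$
Thus it acts on $\Lambda/(e^i,y^d)$ as $J_i\otimes J_d$. The blocks of $c$ on $E^+$ have $i=1$, and those on $E^-$ have $i=p-1$. This is formula (b). ∎

**Example.** For the affine simple reflection $s_0$, we have $\overline{Y_{s_0}}=\mathbb P^1$. The cohomology of $QL(s_0\cdot0)$ lies in degrees $\pm1$ and forms a single Jordan block of $c$. Hence
$$L(s_0\cdot0)|_e\sim J_{p-1}^{\oplus2},\qquad L(s_0\cdot0)|_u\sim J_{p-1}\otimes J_2\sim J_{p-2}.$$
For $SL_2$, this is the module $L(2p-2)$ used in [BFRSW] to show that Theorem B fails for $u$.

## 6. Proofs of the corollaries

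*Proof of Corollary 3.* By (FM1), $QL(x\cdot0)$ is the intersection complex of $\overline{Y_x}$ with coefficients in $k$. This variety does not depend on $p$. For all but finitely many $p$, the stalks, costalks and hypercohomology of its integral intersection complex have no $p$-torsion. For these $p$, the complex over $k$ and its hypercohomology are obtained by change of scalars.

The Kazhdan–Lusztig description of the stalks [KL], together with their parity vanishing, then gives
$$\dim H^{2i-\ell}(QL(x\cdot0))=b_i .$$
By hard Lefschetz [BBD], the maps $c^j:H^{-j}\to H^j$ are rational isomorphisms. They remain isomorphisms over $k$ after excluding finitely many further primes. So $c$ has $b_i-b_{i-1}$ Jordan blocks of size $\ell+1-2i$, for $0\le i\le\ell/2$.

Take also $p>\ell+1$. Apply Theorem 2(b) and the rule $J_{p-1}\otimes J_d\sim J_{p-d}$. ∎

*Proof of Corollary 4.* By (FM1) and adjunction, $QX$ and $QX'$ are parity complexes on $\mathrm{Gr}^0$, which is a Kac–Moody partial flag variety. For Bruhat-constructible parity complexes $\mathcal E,\mathcal F$ on such a variety $Y$, Achar and Rider [AR, Theorem 4.1] proved that
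$$\operatorname{Hom}^\bullet(\mathcal E,\mathcal F)\to\operatorname{Hom}^\bullet_{H^*(Y)}(H^*\mathcal E,H^*\mathcal F)$$
is an isomorphism. Transport this through the isomorphisms $\eta$ and $\psi$ of Steps 1 and 2. The group $\dot Z$ acts trivially here, and $\dot C^\circ$ is connected, so $\mathsf D$-linear maps are the same as $\dot C$-linear maps. ∎
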